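\documentclass[aps,prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\begin{document}

\title{A spin-symmetry sum rule and the quantum numbers of the
$\Xi_c(2923)$, $\Xi_c(2939)$ and $\Xi_c(2965)$ resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assignments of the $\Xi_c(2923)$, $\Xi_c(2939)$, $\Xi_c(2965)$ and their $\Omega_c$ partners usually rely on calculated decay couplings. We test them with two heavy quark spin symmetry relations in which the couplings cancel. The first is a sum rule between the widths of the $3/2^-$ and $5/2^-$ states, valid for arbitrary mixing. Of the 30 ways to place these states among the five narrow $\Omega_c$ peaks, 22 violate it by more than $4\sigma$, and exactly one satisfies it at the central values. The second shows that a pure $(3/2^-,5/2^-)$ doublet $\Xi_c(2923)$, $\Xi_c(2939)$ would give about 2000 or more $\Xi_c(2939)^+\to\Xi_c(2645)^0\pi^+$ events in an LHCb sample that has no such signal. With the available spin and interference information, and under stated assumptions, we obtain $J^P=3/2^-,3/2^-,5/2^-$ and a mixing angle $13^\circ\lesssim|\theta|\lesssim36^\circ$. Adding one-quark emission and flavor symmetry fixes the partial widths up to the sign of $\theta$. It gives $\Gamma[\Xi_c(2939)]\simeq9$--$11$~MeV, against the measured $10.2\pm1.4$~MeV.
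\end{abstract}

\maketitle

\section{Introduction}

In a charmed baryon the charm spin is weakly coupled to the light degrees of freedom, whose angular momentum $j$ labels the states in the heavy quark limit. For the $P$-wave flavor sextet, however, the spacings between different $j$ are comparable to the hyperfine splittings. States with equal $J^P$ can then mix strongly, and a measured width depends on both an unknown coupling and an unknown angle.

The LHCb Collaboration found three narrow peaks in the $\Lambda_c^+K^-$ spectrum~\cite{LHCb20}, at 2923.04, 2938.55 and 2964.88~MeV. Their widths are
\begin{eqnarray}
\Gamma[\Xi_c(2923)^0]&=&5.8\pm1.3~{\rm MeV},\nonumber\\
\Gamma[\Xi_c(2939)^0]&=&10.2\pm1.4~{\rm MeV},\label{data}\\
\Gamma[\Xi_c(2965)^0]&=&14.1\pm1.6~{\rm MeV},\nonumber
\end{eqnarray}
where the first is the world average~\cite{PDG}. They lie about 125~MeV below the $\Omega_c(3050)$, $\Omega_c(3065)$ and $\Omega_c(3090)$, which are their natural flavor partners. The two lower peaks were later seen in $B$ decays~\cite{LHCbB,LHCbB0}, and the $\Xi_c(2923)^+$ was observed in $\Xi_c^*\pi$~\cite{LHCb25}, where $\Xi_c^*\equiv\Xi_c(2645)$. The latter analysis also indicates that the $\Xi_c(2965)$ differs from the broader $\Xi_c(2970)$, for which Belle favors $1/2^+$~\cite{Belle}.

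Using the $^3P_0$ model, L\"u~\cite{Lu} identified the $\Xi_c(2923)$ and $\Xi_c(2939)$ with an essentially unmixed $j=2$ doublet $(3/2^-,5/2^-)$, and the $\Xi_c(2965)$ with a $2S$ state. The chiral quark model gave instead the sequence $3/2^-,3/2^-,5/2^-$ in both flavor sectors~\cite{WXZZ,WXZ}. Recent quark model studies support this sequence~\cite{Yu,Hu,Wang26}, although others do not~\cite{Li26}. The closest recent work is that of Luo \emph{et al.}~\cite{Luo}, who obtain the same sequence from QCD and light-cone sum rules. They choose a mixing angle $37^\circ\pm5^\circ$, and their partial widths are uncertain by factors of two to three.

Spin symmetry relations for strong decays are due to Isgur and Wise~\cite{IW}, and were applied to the excited $\Omega_c$ states in Refs.~\cite{WangZhu,CC}. In particular, Cheng and Chiang~\cite{CC} used the fact that a mixed $3/2^-$ state decays to $\Xi_c\bar K$ only through its $j=2$ component, and took the coupling from the $\Sigma_c(2800)$.

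Here we eliminate both the coupling and the angle. The resulting sum rule is elementary, but to our knowledge it has not been used to test these assignments. We also derive a bound on the $\Xi_c^*\pi$ yields that holds for a doublet of any spin. The sequence we arrive at is that of Refs.~\cite{WXZZ,WXZ}. What is new is its derivation without calculated couplings, the quantitative exclusion of alternatives, and a set of partial widths normalized to data. We also find that the central values of Ref.~\cite{Luo} miss the sum rule by a factor of three.

Section~\ref{method} gives the assumptions and derives the relations. Section~\ref{decay} applies them to the data. The results and their limitations are collected in the last section.

\section{Spin symmetry and notations}\label{method}

The $1P$ sextet has light multiplets with $j=0,1,2$ in the $\lambda$ mode and $j=1$ in the $\rho$ mode. Only one has $j=2$, and it supplies the only $5/2^-$ baryon. We make two assumptions.

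(A) The meson emission operator $T$ does not act on the charm spin, and its reduced amplitudes depend on the baryon masses only through the meson momentum $p$. The resonances are narrow, and are arbitrary orthonormal combinations of states with the same $J^P$. Only one $j^P=2^-$ multiplet takes part in this mixing.

(B) A squared reduced amplitude $F(p)$ in the partial wave $\ell\ge1$, including phase space, obeys
\begin{equation}
2\ell-1\le \frac{d\ln F}{d\ln p}\le 2\ell+1 .\label{slope}
\end{equation}

Assumption (A) keeps to all orders the symmetry breaking that is enhanced by small level spacings. It drops $\Lambda_{\rm QCD}/m_c$ corrections to the vertex and, for the $\Xi_c$, mixing with the higher antitriplet $j=2$ multiplet. For $D$ waves, (B) covers the $p^5$ law and any Blatt--Weisskopf factor with $pR\le\sqrt3$, which here means $R\le0.78$~fm. When a definite form is needed we use $F\propto p^n$ with $n=5$ or $3$.

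\subsection{Decays into antitriplet baryons}

In the channels $\Lambda_c\bar K$, $\Xi_c\pi$ and $\Xi_c\bar K$, the light quarks of the final baryon have zero angular momentum. A $3/2^-$ or $5/2^-$ state can reach them only with $\ell=2$. Since $T$ conserves the light angular momentum,
\begin{equation}
T\,|j,m\rangle|s_c\rangle=\delta_{j2}\,g(p)\,|\ell=2,m\rangle|s_c\rangle .
\end{equation}
Both sides are coupled to total spin $J$ by the same Clebsch--Gordan coefficients, so $g$ does not depend on $J$. With $F=|g|^2$, the partial widths in a given channel are
\begin{equation}
\Gamma_{5/2}=F(p_{5/2}),\qquad \Gamma_a=x_aF(p_a).\label{xa}
\end{equation}
Here $a$ labels the physical $3/2^-$ states and $x_a=|\langle j=2|a\rangle|^2$. Completeness gives $\sum_ax_a=1$, and hence
\begin{equation}
\Gamma_{5/2}=\sum_a\frac{F(p_{5/2})}{F(p_a)}\,\Gamma_a .\label{sum}
\end{equation}

Let $k_a^-$ and $k_a^+$ be the smaller and the larger of $(p_{5/2}/p_a)^3$ and $(p_{5/2}/p_a)^5$. Integrating Eq.~(\ref{slope}) gives
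\begin{equation}
\sum_ak_a^-\Gamma_a\le\Gamma_{5/2}\le\sum_ak_a^+\Gamma_a ,\label{bound}
\end{equation}
which contains only masses and partial widths. All terms are nonnegative, so the left inequality holds for any subset of the $3/2^-$ states. It is therefore unaffected by additional $j=1$ states, whether $\rho$-mode or molecular. The right inequality needs all the states that share the $j=2$ component.

A vertex correction may let $j=1$ decay directly, with amplitude $t$. This shifts the apparent mixing angle at order $t/g$. In the sum over $a$ it only replaces $|g|^2$ by $|g|^2+|t|^2$, so it affects Eq.~(\ref{sum}) at second order. The first-order correction is a difference between the couplings of the two $j=2$ states. Its ground state analogue is small. The $\Sigma_c(2520)^{++}$ and $\Sigma_c(2455)^{++}$ have widths $14.78^{+0.30}_{-0.40}$ and $1.89^{+0.09}_{-0.18}$~MeV at $p=176.7$ and $89.4$~MeV~\cite{PDG}, so the ratio of their $\Gamma/p^3$ is $1.01^{+0.10}_{-0.06}$. This supports (A), but does not bound the correction for the excited states.

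\subsection{Decays into sextet baryons}

The $\Xi_c'$ and $\Xi_c^*$ have light spin $j'=1$. Consider a doublet $J=\ell\pm1/2$ that can decay to $\Lambda_c\bar K$ in the wave $\ell$, so that $j=\ell$. Among the waves $\ell-1,\ell,\ell+1$ leading to $j'=1$, parity allows only $\ell$. There is thus one reduced amplitude $d(p)$.

The projector on the $\Xi_c^*$ is $\frac23(1+\mathbf j'\cdot\mathbf s_c)$. The projection theorem gives
\begin{equation}
\langle\mathbf j'\cdot\mathbf s_c\rangle=
\frac{\langle\mathbf j'\cdot\mathbf j\rangle\langle\mathbf j\cdot\mathbf s_c\rangle}{j(j+1)} .
\end{equation}
For $j=\ell$ one has $\langle\mathbf j'\cdot\mathbf j\rangle=1$, and $\langle\mathbf j\cdot\mathbf s_c\rangle=\ell/2$ or $-(\ell+1)/2$ for $J=\ell\pm1/2$. Therefore $\Gamma(\Xi_c^*\pi)=w_\pm|d|^2$ and $\Gamma(\Xi_c'\pi)=(1-w_\pm)|d|^2$, each at its own momentum, with
\begin{equation}
w_+=\frac{2\ell+3}{3(\ell+1)},\qquad w_-=\frac{2\ell-1}{3\ell}.\label{w}
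\end{equation}

For the $1P$ states, call the $D$-wave amplitudes $d_1$ and $d_2$ for $j=1$ and $2$. Equation~(\ref{w}) gives for the $5/2^-$ state
\begin{equation}
\Gamma(\Xi_c'\pi)=\tfrac29|d_2|^2,\qquad\Gamma(\Xi_c^*\pi)=\tfrac79|d_2|^2.\label{five}
\end{equation}
For $J=3/2$, the recoupling from $j=1,2$ to $\Xi_c',\Xi_c^*$ is an orthogonal $2\times2$ matrix. One squared entry is $w_-=1/2$, so all entries are $\pm1/\sqrt2$. With suitable phases, the state $c_1|j=1\rangle+c_2|j=2\rangle$ has
\begin{eqnarray}
\Gamma(\Xi_c'\pi)&=&\tfrac12|c_1d_1+c_2d_2|^2,\nonumber\\
\Gamma(\Xi_c^*\pi)&=&\tfrac12|c_1d_1-c_2d_2|^2+|c_1|^2S(p).\label{three}
\end{eqnarray}
The $S$-wave term $S(p)$ is available to $j=1$ only. For two mixed states we take $(c_1,c_2)=(\cos\theta,\sin\theta)$ for the lighter and $(-\sin\theta,\cos\theta)$ for the heavier.

\subsection{One-quark emission}

A third assumption is used only in Sec.~\ref{partial}.

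(C) The states are $\lambda$-mode excitations with a common radial function, the ground states share a spatial wave function, and the pion is emitted by the nonstrange quark.

This leads to known quark model relations~\cite{PY}, which we rederive in our normalization. Write the light state as a normalized tensor $X_{cm}$, with Cartesian spin index $c$ and orbital index $m$. It is antisymmetric for $j=1$, and symmetric and traceless for $j=2$. The $D$-wave operator is proportional to $\sigma_bY_{bm}$, where $Y={\rm diag}(-1,-1,2)$ for a pion along $z$. The spin matrix elements are $\langle0|\sigma_b|c\rangle=\delta_{bc}$ and $\langle a|\sigma_b|c\rangle=i\epsilon_{abc}$.

For final light spin zero the amplitude is ${\rm Tr}\,XY$. Its square, summed over the five $j=2$ states, is ${\rm Tr}\,Y^2=6$. For final light spin one, each pair $b<c$ contributes $|Y_{bb}X_{cb}-Y_{cc}X_{bc}|^2$. The sum over initial states is $\frac12\sum_{b<c}(Y_{bb}\mp Y_{cc})^2$, which is 9 for $j=2$ and 3 for $j=1$. Dividing by $2j+1$ gives
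\begin{equation}
d_2^2=\tfrac32F_\pi,\qquad d_1^2=\tfrac56F_\pi,\label{one}
\end{equation}
where $F_\pi$ is the function $F$ of the $\Xi_c\pi$ channel. We take $d_1,d_2>0$, which defines the sign of $\theta$.

\section{Strong decays}\label{decay}

\subsection{The $\Omega_c$ partners}\label{omega}

The sum rule is most easily tested on the five narrow $\Omega_c$ peaks of Table~\ref{tabO}. The $\Xi_c^*\bar K$ channel is closed, and $\Xi_c'\bar K$ is either closed or, for $3/2^-$ and $5/2^-$, a $D$ wave near threshold. We therefore identify the total widths with the $\Xi_c\bar K$ widths, and relax this below.

\begin{table}[htb]
\caption{\label{tabO}The narrow $\Omega_c$ peaks~\cite{LHCb23}, in MeV. Errors are added in quadrature. The $\Xi_c\bar K$ momenta use isospin-averaged masses.}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{cccc}
$i$&Mass&$\Gamma_i$&$p_i$\\\hline
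1&3000.44&$3.83^{+1.61}_{-0.37}$&173.9\\
2&3050.18&$0.67^{+0.66}_{-0.74}$&273.3\\
3&3065.63&$3.79^{+0.43}_{-0.51}$&298.5\\
4&3090.16&$8.48^{+0.75}_{-1.68}$&335.3\\
5&3118.98&$0.60^{+1.10}_{-1.22}$&375.1
\end{tabular}
\end{ruledtabular}
\end{table}

There are $5\times6=30$ ways to choose among these peaks one $5/2^-$ state and two $3/2^-$ states sharing the $j=2$ component. Table~\ref{tabT} lists a consequence of Eq.~(\ref{bound}) for each choice, and its violation in units of the propagated error. For every width we use the error on the side that reduces the violation. Correlations are neglected.

\begin{table}[htb]
\caption{\label{tabT}Tests of the 30 assignments. The first two rows represent 12 and 6 assignments, and show the least violated case of each group.}
\renewcommand{\arraystretch}{1.2}
\begin{ruledtabular}
\begin{tabular}{cclc}
$3/2^-$&$5/2^-$&Necessary condition&Violation\\\hline
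1, any&any&$\Gamma_4\ge7.18\,\Gamma_1$&$6.9\sigma$\\
any&1&$\Gamma_1\le0.198\,\Gamma_3+0.139\,\Gamma_4$&$4.8\sigma$\\
3, 4&5&$\Gamma_5\ge1.98\,\Gamma_3+1.40\,\Gamma_4$&$6.7\sigma$\\
3, 4&2&$\Gamma_2\ge0.644\,\Gamma_3+0.360\,\Gamma_4$&$5.1\sigma$\\
2, 3&5&$\Gamma_5\ge1.98\,\Gamma_3$&$4.6\sigma$\\
2, 4&5&$\Gamma_5\ge1.40\,\Gamma_4$&$4.3\sigma$\\\hline
4, 5&2&$\Gamma_2\ge0.360\,\Gamma_4$&$2.7\sigma$\\
3, 5&2&$\Gamma_2\ge0.644\,\Gamma_3$&$2.4\sigma$\\
2, 5&4&$\Gamma_4\le2.78\,\Gamma_2+0.714\,\Gamma_5$&$2.4\sigma$\\
2, 5&3&$\Gamma_3\le1.55\,\Gamma_2+0.504\,\Gamma_5$&$1.9\sigma$\\
2, 4&3&$\Gamma_3\ge1.30\,\Gamma_2+0.559\,\Gamma_4$&$1.3\sigma$\\
4, 5&3&$\Gamma_3\ge0.559\,\Gamma_4+0.319\,\Gamma_5$&$1.0\sigma$\\
3, 5&4&$\Gamma_4\le1.79\,\Gamma_3+0.714\,\Gamma_5$&$0.6\sigma$\\
2, 3&4&both sides of Eq.~(\ref{bound})&none
\end{tabular}
\end{ruledtabular}
\end{table}

The 22 assignments in the upper block fail by more than $4\sigma$. If up to 0.4~MeV of each width goes into other channels, such as radiative ones, they still fail by at least $3.8\sigma$. They include both assignments of Ref.~\cite{KR}. In particular, the order $1/2,1/2,3/2,3/2,5/2$, also suggested by lattice masses~\cite{PM}, requires $\Gamma[\Omega_c(3119)]\gtrsim19$~MeV, while the experimental limit is 2.5~MeV. This rejection is independent of the $3.5\sigma$ one from angular distributions~\cite{LHCb21}.

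Only the last assignment obeys Eq.~(\ref{bound}) at the central values. From the widths of the $\Omega_c(3050)$ and $\Omega_c(3065)$ it predicts
\begin{equation}
\Gamma[\Omega_c(3090)]=
\begin{cases}8.6^{+2.0}_{-2.3}~{\rm MeV},&n=5,\\[2pt]
6.6^{+1.4}_{-1.5}~{\rm MeV},&n=3,\end{cases}
\end{equation}
in agreement with the measured $8.48^{+0.75}_{-1.68}$~MeV.

To find the angle, we fit $\Gamma_i(p_4/p_i)^n$ for $i=2,3,4$ to $\Gamma_0\sin^2\theta$, $\Gamma_0\cos^2\theta$ and $\Gamma_0$. At fixed $\theta$ the best $\Gamma_0$ is a weighted mean. The intervals with $\Delta\chi^2=1$ are
\begin{equation}
|\theta|=(27^{+7}_{-14})^\circ\ \ (n=5),\qquad(30^{+6}_{-9})^\circ\ \ (n=3).\label{theta}
\end{equation}

The sum rule also tests calculations. For $n=5$, the ratio of the right side of Eq.~(\ref{sum}) to the left side is $1.0\pm0.3$ in the data. The $^3P_0$ widths of Ref.~\cite{Lu} respect Eq.~(\ref{xa}) to a few percent. Reference~\cite{Luo} gives the following central values, in MeV, for the two $3/2^-$ states and the $5/2^-$ state:
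\begin{eqnarray}
\Omega_c\to\Xi_c\bar K:&&1.3,\ 3.7,\ 3.3,\nonumber\\
\Xi_c'\to\Lambda_c\bar K:&&1.8,\ 4.3,\ 3.2,\\
\Xi_c'\to\Xi_c\pi:&&4.0,\ 9,\ 5.9.\nonumber
\end{eqnarray}
The corresponding ratios are 3.1, 3.2 and 3.1. In each line the first two widths add up to more than the third, which no increasing $F$ allows. The quoted errors are large enough to cover the mismatch. However, those couplings are computed at leading order in $1/m_c$, where the two $j=2$ couplings are not independent, so the central values cannot all be used together.

\subsection{$\Xi_c(2923)$ and $\Xi_c(2939)$ as a doublet}\label{doublet}

The second test uses only $\Xi_c$ data. Define
\begin{equation}
{\cal R}=\frac{[\Gamma(\Xi_c^*\pi)/\Gamma(\Lambda_c\bar K)]_{2939}}
{[\Gamma(\Xi_c^*\pi)/\Gamma(\Lambda_c\bar K)]_{2923}} .
\end{equation}
Suppose that the two states form an unmixed doublet. Both decay to $\Lambda_c\bar K$, so $j=\ell\ge1$ and Eq.~(\ref{w}) applies. From Table~\ref{tabP}, the ratios of their momenta are 1.071 in $\Xi_c^*\pi$ and 1.058 in $\Lambda_c\bar K$. Both couplings cancel in $\cal R$, and Eq.~(\ref{slope}) gives
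\begin{equation}
{\cal R}\ge\left[\frac{\ell(2\ell+3)}{(\ell+1)(2\ell-1)}\right]^{\pm1}
\frac{1.071^{2\ell-1}}{1.058^{2\ell+1}} .\label{R}
\end{equation}
The upper sign is for the normal order, in which the heavier state has the larger spin.

\begin{table}[htb]
\caption{\label{tabP}Decay momenta in MeV. The pion channels use masses~\cite{PDG} averaged with isospin weights.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
State&$\Xi_c\pi$&$\Lambda_c\bar K$&$\Xi_c'\pi$&$\Xi_c^*\pi$\\\hline
$\Xi_c(2923)^0$&399.2&356.5&297.1&229.3\\
$\Xi_c(2939)^0$&413.1&377.1&312.2&245.6\\
$\Xi_c(2965)^0$&436.6&410.3&337.4&272.5
\end{tabular}
\end{ruledtabular}
\end{table}

The bracket in Eq.~(\ref{R}) decreases from $5/2$ towards 1 as $\ell$ grows, while the last factor increases from 0.90. Every normally ordered doublet therefore has ${\cal R}>0.90$, and the $(3/2^-,5/2^-)$ doublet has ${\cal R}\ge1.44$. For comparison, the partial widths of Ref.~\cite{Lu} give 1.8. Inverted doublets have ${\cal R}\ge0.59$ for $\ell\ge2$ and ${\cal R}\ge0.36$ for $\ell=1$.

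Both channels have been studied by LHCb in $pp$ collisions at 13~TeV. The $\Lambda_c^+K^-$ yields of the two states are $5400\pm400$ and $10400\pm600$~\cite{LHCb20}. The $\Xi_c^{*0}\pi^+$ yield of the $\Xi_c(2923)^+$ is $738\pm76$~\cite{LHCb25}. We use isospin symmetry, and assume that the relative production rate and efficiency of two peaks 16~MeV apart are the same in both selections. Then
\begin{equation}
N[\Xi_c(2939)^+\to\Xi_c^{*0}\pi^+]=(1420\pm200)\,{\cal R}.\label{N}
\end{equation}

The $(3/2^-,5/2^-)$ doublet thus requires at least $2050\pm290$ events. This is nearly three times the neighboring $\Xi_c(2923)^+$ signal, whose significance exceeds $10\sigma$. LHCb added a $\Xi_c(2939)^+$ to the fit and found no evidence for it~\cite{LHCb25}. No limit was published. Scaling the error of 76 events with the square root of the width suggests an uncertainty of 100--150 events.

We conclude that the unmixed doublet of Ref.~\cite{Lu} is incompatible with these data. The same holds for any other normally ordered doublet, which needs more than about 1300 events. Inverted doublets need at least 500 events and are disfavored. The argument does not apply if the $\Xi_c(2923)$ has a $j=1$ component, since the $S$ wave in Eq.~(\ref{three}) then lowers $\cal R$.

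\subsection{Quantum numbers}\label{JP}

Two more observations separate the remaining cases. First, $J=1/2$ is rejected for the $\Omega_c(3065)$ at $3.6\sigma$~\cite{LHCb21}. Second, LHCb reports that interference between the $\Xi_c(2923)^0$ and $\Xi_c(2939)^0$ is needed to describe the one-dimensional $\Lambda_c^+K^-$ spectrum in $B$ decays~\cite{LHCbB}.

Amplitudes $a$ and $b$ of different $J^P$ are orthogonal after summing over spins and angles. They can interfere in that spectrum only through a nonuniform efficiency $\epsilon$, and Wielandt's inequality~\cite{HJ} limits this effect. Let $\epsilon_-\le\epsilon\le\epsilon_+$, and denote efficiency-weighted products by a subscript. Orthogonality gives $\|a+zb\|=\|a-zb\|$ for any complex $z$, so that
\begin{equation}
\epsilon_-\|a+zb\|_\epsilon^2\le\epsilon_+\|a-zb\|_\epsilon^2 .
\end{equation}
Choosing $|z|=\|a\|_\epsilon/\|b\|_\epsilon$ with $z\langle a,b\rangle_\epsilon\ge0$ gives
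\begin{equation}
\frac{|\langle a,b\rangle_\epsilon|}{\|a\|_\epsilon\|b\|_\epsilon}\le
\frac{\epsilon_+-\epsilon_-}{\epsilon_++\epsilon_-}.
\end{equation}
Even a variation by a factor of two allows only one third of the full coherence used in the LHCb fit. We therefore take the interference to mean that the two states have equal $J^P$. Its significance has not been published, so this input is qualitative.

Now assume that flavor partners have the same $J^P$, and that the candidates are the $1P$ and $\lambda$-mode $2S$ sextet states. Among these, the only $J^P$ with $J>1/2$ that occurs more than once is $3/2^-$. Hence the $\Omega_c(3050)$ and $\Omega_c(3065)$ both have $J^P=3/2^-$.

Assume finally that these two states exhaust the $j=2$ component, and that the $5/2^-$ state is one of the narrow peaks. The $\Omega_c(3119)$ fails by $4.6\sigma$. The $\Omega_c(3000)$ would need $\Gamma_1\le0.257\,\Gamma_2+0.198\,\Gamma_3$, and fails by $7.0\sigma$. Only the $\Omega_c(3090)$ is left, and we obtain
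\begin{eqnarray}
\Xi_c(2923),\ \Omega_c(3050):&&3/2^-,\ \text{mainly }j=1,\nonumber\\
\Xi_c(2939),\ \Omega_c(3065):&&3/2^-,\ \text{mainly }j=2,\label{result}\\
\Xi_c(2965),\ \Omega_c(3090):&&5/2^-,\ j=2.\nonumber
\end{eqnarray}
The $3/2^-$ pair was selected here without using any width. It is the same pair that the widths prefer in Table~\ref{tabT}.

\subsection{Partial widths}\label{partial}

We now add assumption (C) and two flavor symmetry inputs. The angle is taken from Eq.~(\ref{theta}), and the $\Lambda_c\bar K$ function is $F_K=\frac23F_\pi$. We also set $S\propto p$. Write $F_\pi=10^3G\,(p/{\rm GeV})^5$ and $S_0=S(229.3~{\rm MeV})$. The $\Sigma_c\bar K$ channel, a $D$ wave barely open for the $\Xi_c(2965)$, is neglected. Equations~(\ref{xa}) and (\ref{five})--(\ref{one}) then give
\begin{eqnarray}
\Gamma_{2965}&=&26.83\,G,\nonumber\\
\Gamma_{2923}&=&(1.23+14.96\sin^2\theta+0.94\sin2\theta)\,G\nonumber\\
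&&+\,S_0\cos^2\theta,\label{tot}\\
\Gamma_{2939}&=&(20.01-18.41\sin^2\theta-1.16\sin2\theta)\,G\nonumber\\
&&+\,1.071\,S_0\sin^2\theta .\nonumber
\end{eqnarray}
The first two widths fix $G=0.526$~MeV, and $S_0=5.0$ or $3.9$~MeV for $\theta=-27^\circ$ or $+27^\circ$. The third is a prediction,
\begin{equation}
\Gamma[\Xi_c(2939)]=
\begin{cases}10.1\pm1.0~{\rm MeV},&\theta=-27^\circ,\\
\phantom{0}8.9\pm0.9~{\rm MeV},&\theta=+27^\circ,\end{cases}
\end{equation}
where the errors come from the two input widths. Both values agree with Eq.~(\ref{data}). Over $13^\circ\le|\theta|\le36^\circ$ the prediction stays between 7.7 and 10.6~MeV.

\begin{table*}[htb]
\caption{\label{tabW}Partial widths in MeV for $n=5$ and $|\theta|=27^\circ$. Values in parentheses are for $n=3$ and $|\theta|=30^\circ$. At fixed $\theta$, the $D$-wave entries have a common experimental error of 11\%. The $S$-wave errors are about 1.3~MeV for the $\Xi_c(2923)$ and 0.4~MeV for the $\Xi_c(2939)$.}
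\renewcommand{\arraystretch}{1.2}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&\multicolumn{2}{c}{$\Xi_c(2923)$}&\multicolumn{2}{c}{$\Xi_c(2939)$}&$\Xi_c(2965)$\\
Mode&$\theta<0$&$\theta>0$&$\theta<0$&$\theta>0$&\\\hline
$\Xi_c\pi$&1.10 (1.35)&1.10 (1.35)&5.02 (4.50)&5.02 (4.50)&8.34 (7.08)\\
$\Lambda_c\bar K$&0.42 (0.64)&0.42 (0.64)&2.12 (2.28)&2.12 (2.28)&4.07 (3.92)\\
$\Xi_c'\pi$&0.04 (0.04)&1.14 (2.20)&1.77 (2.98)&0.36 (0.47)&0.77 (1.09)\\
$\Xi_c^*\pi$, $D$ wave&0.31 (1.01)&0.01 (0.02)&0.11 (0.23)&0.53 (1.45)&0.92 (2.01)\\
$\Xi_c^*\pi$, $S$ wave&3.93 (2.76)&3.13 (1.59)&1.09 (0.98)&0.87 (0.57)&$\cdots$\\
Total&input&input&10.1 (11.0)&8.9 (9.3)&input\\
Experiment&\multicolumn{2}{c}{$5.8\pm1.3$}&\multicolumn{2}{c}{$10.2\pm1.4$}&$14.1\pm1.6$
\end{tabular}
\end{ruledtabular}
\end{table*}

The partial widths are listed in Table~\ref{tabW}. As a test of flavor breaking we can set $F_K=F_\pi$. This raises the $\Lambda_c\bar K$ widths by 31\%, lowers the other $D$-wave widths by 13\%, and changes $\Gamma_{2939}$ by at most 0.2~MeV for $n=5$. The antitriplet modes of the $\Xi_c(2923)$ scale as $\sin^2\theta$ and are especially sensitive to the angle. The $\Xi_c(2965)$ entries do not depend on it. For example, its $\Xi_c\pi$ width is 7.1--8.3~MeV with an 11\% experimental error, compared with $5.9^{+8.1}_{-3.4}$~MeV in Ref.~\cite{Luo}.

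The solution accounts for the $\Xi_c^*\pi$ spectrum, which was not an input. For $n=5$ it gives ${\cal R}=0.06$ or $0.09$, so Eq.~(\ref{N}) predicts only about 80 or 120 events of the $\Xi_c(2939)^+$. For $n=3$ the numbers are 130 and 500, and the latter case, with $\theta>0$, is disfavored. The $\Xi_c'\pi$ and $\Xi_c^*\pi$ modes make up 66--74\% of the $\Xi_c(2923)$ width, against about 40\% in Ref.~\cite{Luo}.

The fitted $S_0$ is far below the 72~MeV width that Ref.~\cite{Lu} finds for the $j=1$, $3/2^-$ state. Given the assignment~(\ref{result}), this discrepancy does not depend on (C) or on $\theta$. For any increasing $S(p)$, Eq.~(\ref{three}) implies $S_0\le\Gamma_{2923}+\Gamma_{2939}=16\pm2$~MeV.

The sign of $\theta$ can be sought in the angular correlation of the two pions~\cite{Arifi} in $\Xi_c(2923)\to\Xi_c^*\pi\to\Xi_c\pi\pi$. The helicity $3/2$ and $1/2$ amplitudes of the $\Xi_c^*$ are proportional to $A_S\pm A_D$, and their decay distributions are $1\mp P_2$. The distribution is therefore $1+\alpha P_2$, with
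\begin{equation}
|\alpha|=\frac{2|{\rm Re}\,A_SA_D^*|}{|A_S|^2+|A_D|^2}.
\end{equation}
For relatively real amplitudes, Table~\ref{tabW} gives $|\alpha|\simeq0.5$--$0.9$ for $\theta<0$ and $0.1$--$0.2$ for $\theta>0$.

\section{Summary}

We have tested assignments of the $\Xi_c(2923)$, $\Xi_c(2939)$ and $\Xi_c(2965)$ with two relations that contain no calculated coupling. The sum rule~(\ref{sum}) holds for arbitrary mixing, and rejects 22 of the 30 placements of the $\Omega_c$ partners by more than $4\sigma$. The bound~(\ref{R}) shows that the $\Xi_c(2923)$ and $\Xi_c(2939)$ are not an unmixed, normally ordered doublet of any spin. With the spin and interference information, these results lead to $J^P=3/2^-,3/2^-,5/2^-$. This assignment reproduces the widths of the $\Omega_c(3090)$ and $\Xi_c(2939)$, and explains the missing $\Xi_c(2939)^+$ signal.

Equations~(\ref{bound}) and (\ref{R}) follow exactly from (A) and (B), but the final assignment is conditional and does not replace a spin measurement. The quoted significances include neither vertex corrections of order $\Lambda_{\rm QCD}/m_c$ nor experimental correlations. The $\Omega_c$ widths alone leave seven other placements within $3\sigma$, and removing them relies on the inputs stated in Sec.~\ref{JP}. The overlap of the two lower $\Xi_c$ peaks may also affect their quoted widths and yields.

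A precise $\Omega_c(3050)$ width, a limit on $\Xi_c(2939)\to\Xi_c^*\pi$, and a significance for the interference in $B$ decays would sharpen these conclusions most directly.

\begin{thebibliography}{99}
\bibitem{LHCb20} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{124}, 222001 (2020), arXiv:2003.13649.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{LHCbB} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. D \textbf{108}, 012020 (2023), arXiv:2211.00812.
\bibitem{LHCbB0} R.~Aaij \emph{et al.} (LHCb), arXiv:2604.15040.
\bibitem{LHCb25} R.~Aaij \emph{et al.} (LHCb), arXiv:2502.18987.
\bibitem{Belle} T.~J.~Moon \emph{et al.} (Belle), Phys. Rev. D \textbf{103}, L111101 (2021), arXiv:2007.14700.
\bibitem{Lu} Q.-F.~L\"u, Eur. Phys. J. C \textbf{80}, 921 (2020), arXiv:2004.02374.
\bibitem{WXZZ} K.-L.~Wang, L.-Y.~Xiao, X.-H.~Zhong and Q.~Zhao, Phys. Rev. D \textbf{95}, 116010 (2017), arXiv:1703.09130.
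\bibitem{WXZ} K.-L.~Wang, L.-Y.~Xiao and X.-H.~Zhong, Phys. Rev. D \textbf{102}, 034029 (2020).
\bibitem{Yu} G.-L.~Yu \emph{et al.}, arXiv:2302.11758.
\bibitem{Hu} X.-H.~Hu, Z.-T.~Miu, Y.~Tan, Q.~Huang, Y.~Yan and J.-L.~Ping, arXiv:2609.14628.
\bibitem{Wang26} Y.-H.~Wang, X.-Y.~Chang, H.-H.~Zhong and L.-Y.~Xiao, arXiv:2611.00666.
\bibitem{Li26} Z.-Y.~Li, G.-L.~Yu, Z.-G.~Wang and J.-Z.~Gu, arXiv:2605.25925.
\bibitem{Luo} X.~Luo, S.-W.~Zhang, H.-X.~Chen and H.-M.~Yang, arXiv:2607.17923; see also arXiv:2608.18920.
\bibitem{IW} N.~Isgur and M.~B.~Wise, Phys. Rev. Lett. \textbf{66}, 1130 (1991).
\bibitem{WangZhu} W.~Wang and R.-L.~Zhu, Phys. Rev. D \textbf{96}, 014024 (2017), arXiv:1704.00179.
\bibitem{CC} H.-Y.~Cheng and C.-W.~Chiang, Phys. Rev. D \textbf{95}, 094018 (2017), arXiv:1704.00396.
\bibitem{PY} D.~Pirjol and T.-M.~Yan, Phys. Rev. D \textbf{56}, 5483 (1997).
\bibitem{LHCb23} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{131}, 131902 (2023), arXiv:2302.04733.
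\bibitem{KR} M.~Karliner and J.~L.~Rosner, Phys. Rev. D \textbf{95}, 114012 (2017), arXiv:1703.07774.
\bibitem{PM} M.~Padmanath and N.~Mathur, Phys. Rev. Lett. \textbf{119}, 042001 (2017), arXiv:1704.00259.
\bibitem{LHCb21} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. D \textbf{104}, L091102 (2021), arXiv:2107.03419.
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis} (Cambridge University Press, 1985).
\bibitem{Arifi} A.~J.~Arifi, H.~Nagahiro, A.~Hosaka and K.~Tanida, Phys. Rev. D \textbf{101}, 094023 (2020).
\end{thebibliography}

\end{document}
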